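# Martingale-coboundary decomposition of random fields in $L^p$, $0\le p\le\infty$, for arbitrary filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný characterized the martingale-coboundary decomposition of a stationary random field in $L^p$ for $1\le p<\infty$, a regular function and a completely commuting filtration. We remove these three restrictions. For commuting filtrations and $1\le p\le\infty$, the decomposition is equivalent to the boundedness of one sequence of projected sums over cubes. Without commutation, it is equivalent to the interchangeability of certain iterated limits. In the whole range $0\le p\le\infty$, it is equivalent to the existence of an approximate, non-stationary decomposition. The main step is an extension of Schmidt's theorem: a function is a measurable $d$-fold coboundary if and only if its sums over cubes are tight.

## 1. Introduction

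Throughout, $T_1,\dots,T_d$ are commuting automorphisms of a probability space $(\Omega,\mathcal A,\mu)$. No ergodicity is assumed. For $i\in\mathbb Z^d$ we write $T^i=T_1^{i_1}\cdots T_d^{i_d}$ and $U^if=f\circ T^i$. We put $U_qf=f\circ T_q$, and $\Pi_q$ is the conditional expectation given the $T_q$-invariant sets. For $J\subset[d]=\{1,\dots,d\}$, $n\ge1$ and $\underline n\in\mathbb N^d$, let
$$D_q=I-U_q,\qquad D_J=\prod_{q\in J}D_q,\qquad \Sigma_{\underline n}=\prod_{q=1}^d\sum_{j=0}^{n_q-1}U_q^j,\qquad \Sigma_n^J=\prod_{q\in J}\sum_{j=0}^{n-1}U_q^j .$$
We omit $J$ when $J=[d]$. Thus $\Sigma_{\underline n}f$ is a sum over a rectangle and $\Sigma_nf$ is a sum over a cube. The space $L^0$ of measurable functions carries the metric $\rho(u,v)=E(|u-v|\wedge1)$, and *bounded in $L^0$* means tight.

Fix an increasing filtration $\mathcal F_i=T^{-i}\mathcal F_0$, $i\in\mathbb Z^d$. Let $Q_l^{(q)}$ be the conditional expectation given $\bigvee_{i_q\le l}\mathcal F_i$, with limits $Q^{(q)}_{\pm\infty}$, and let $P_l^{(q)}=Q_l^{(q)}-Q_{l-1}^{(q)}$. Then
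$$U_qQ_l^{(q)}=Q_{l+1}^{(q)}U_q,\qquad U_rQ_l^{(q)}=Q_l^{(q)}U_r\quad(r\ne q).$$
The filtration is *completely commuting* if $E(E(\cdot|\mathcal F_i)|\mathcal F_j)=E(\cdot|\mathcal F_{i\wedge j})$. In that case all the $Q_l^{(q)}$ commute. A function is *adapted* if it is $\mathcal F_0$-measurable, and *regular* if $Q_\infty^{(q)}f=f$ and $Q_{-\infty}^{(q)}f=0$ for all $q$. These properties are assumed only where stated.

The martingale differences in direction $q$ form the closed space $M_q=P_0^{(q)}L^1$, which is invariant under $U_r$ and $\Pi_r$ for $r\neq q$. Put $M_S=\bigcap_{q\in S}M_q$ and $M_\emptyset=L^0$.

For $d=1$, Gordin [Go69] introduced the decomposition
$$f=m+g-Ug,\qquad m\in M_1. \tag{1}$$
Conditions for (1) with $g$ integrable or square integrable are given in [He75] and [V93]. To transfer the central limit theorem from $m$ to $f$, a measurable $g$ is enough. The analogue of (1) for fields is
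$$f=\sum_{S\subset[d]}h_S,\qquad h_S=D_{S^c}\,g_S\in M_S. \tag{2}$$
We say that (2) holds in $L^p$ if all $g_S\in L^p$. When $p\ge1$ we may, and do, also require $g_S\in M_S$. Indeed, $g_S$ can be replaced by $\prod_{q\in S^c}(I-\Pi_q)g_S$, which is an $L^1$ limit of linear combinations of translates of $h_S$ in the directions $S^c$. So (2) is then the representation studied in [V18].

Gordin [Go09] obtained the reversed form of (2) from a Poisson equation. For $1<p<\infty$ he noted that a boundedness condition over all rectangles makes this equation solvable. El Machkouri and Giraudo [ElG16] gave a sufficient projective condition. Volný [V18, Theorems 2 and 4] proved that, for regular $f$ and $1\le p<\infty$, (2) is equivalent to the convergence of a family of $d$-fold series. Giraudo [Gi18, Theorem 2.2] removed regularity for $p=2$, with a condition of boundedness over all rectangles. All these results assume complete commutation.

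We prove three criteria, none of which needs regularity.

- Theorem 1 treats commuting filtrations and all $1\le p\le\infty$. Only boundedness is required, and only over cubes.
- Theorem 3 treats arbitrary filtrations and $1\le p\le\infty$.
- Theorem 4 treats arbitrary filtrations and $0\le p\le\infty$, with an exponent that may depend on $S$.

The operator-theoretic predecessors of Theorem 1 are the theorems of Lin and Sine [LS83], for one contraction of $L^1$, and of Cohen and Lin [CL17], who used sums over squares for two commuting dual contractions.

Theorem 4 rests on a coboundary theorem, Theorem 5, whose case $d=1$, $p=0$ is due to Schmidt [Sc77]. See [Br97] and [AW00] for extensions with one parameter. Coboundary-type theorems for random fields were also considered by S. T. Morrow; we do not use that work and have not compared its statements with Proposition 7. Stationary and non-stationary martingale approximations were compared, at the scale of the central limit theorem, in [WW04].

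## 2. Main results

For $f\in L^1$ define
$$R_{\underline n}f=\prod_{q=1}^d\big(I-Q^{(q)}_{n_q-1}+Q_0^{(q)}\big)\,\Sigma_{\underline n}f .$$
For a completely commuting filtration and adapted $f$, this equals $E(\Sigma_{\underline n}f\,|\,\mathcal F_0)$.

**Theorem 1.** *Let the filtration be completely commuting, $f\in L^1$ and $1\le p\le\infty$. Then (2) holds in $L^p$ if and only if*
$$\sup_{n\geq 1}\|R_{(n,\dots,n)}f\|_p<\infty. \tag{3}$$
*If $f$ is regular, it is enough that $\|R_{\underline n}f\|_p$ be bounded along one sequence of rectangles with $\min_qn_q\to\infty$.*

We use the Poisson equation, following [Go09] and [Gi18]. Put
$$K_q=Q_0^{(q)}U_q+(I-Q_0^{(q)})U_q^{-1},\qquad \mathcal L=\prod_q(I-K_q).$$
In computations involving one direction we drop the index $q$. Since $Q_0U(I-Q_0)=0=(I-Q_0)U^{-1}Q_0$, the operator $K$ commutes with $Q_0$, and
$$K^n=Q_0U^n+(I-Q_0)U^{-n}.$$
Hence $\|K^n\|\le3$ in every $L^p$, and $\bar K_N=N^{-1}\sum_{n=1}^NK^n\to\Pi$ strongly in $L^1$. Also $K^nf\to0$ in $L^1$ when $f=(Q_\infty-Q_{-\infty})f$. Expanding the right side verifies
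$$I-K=P_0(I+U^{-1})+(I-U)\big(Q_{-1}-U^{-1}(I-Q_0)\big). \tag{4}$$
Under complete commutation, operators belonging to different directions commute. Multiplying the identities (4) then shows that every $f\in\mathcal L(L^p)$ satisfies (2) in $L^p$.

**Lemma 2.** *Let the filtration be completely commuting and $1\le p\le\infty$. If $\sup_k\|G_k\|_p<\infty$ and $\mathcal LG_k\to f$ in $L^1$, then $f\in\mathcal L(L^p)$.*

*Proof.* We use the subsequence splitting lemma [AK06, Section 5.2]: a bounded sequence in $L^1$ has a subsequence of the form $r_k+s_k$, with $(r_k)$ uniformly integrable and $\mu(s_k\neq0)\to0$. For any $s_k$ with $\mu(s_k\neq0)\to0$ and any uniformly integrable $(w_k)$,
$$\|s_k-w_k\|_1=\|s_k\|_1+\|w_k\|_1+o(1). \tag{5}$$

First let $d=p=1$. Split $G_k=r_k+s_k$, and pass to a subsequence along which $r_k\to G$ weakly. Then $w_k=(I-K)s_k$ converges weakly to $f-(I-K)G$, so it is uniformly integrable. We may treat $Q_0f$ and $(I-Q_0)f$ separately.

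If $f=Q_0f$, we can take $G_k,r_k,s_k$ in $Q_0L^1$, where $K$ is a contraction. Then $\|s_k-w_k\|_1\le\|s_k\|_1$, and (5) gives $w_k\to0$. Thus $f=(I-K)G$.

If $Q_0f=0$, let $\nu(u)$ be the $L^1$ distance from $u$ to $Q_0L^1$. We have $\nu(Ku)=\nu(U^{-1}u)\le\nu(u)$. Choose $v_k\in Q_0L^1$ with $\|s_k-w_k-v_k\|_1\le\nu(s_k)+1/k$. This sequence is bounded, so along a subsequence it splits as $r_k'+s_k'$ within $Q_0L^1$. By (5),
$$\nu(s_k)\ge\|s_k-s_k'\|_1+\|w_k+r_k'\|_1+o(1)\ge\nu(s_k)+\nu(w_k)+o(1).$$
Hence $\|(I-Q_0)w_k\|_1\le2\nu(w_k)\to0$, and $f=(I-K)(I-Q_0)G$.

For $p=1$ and general $d$, we induct on the number of factors. By the first case, $f=(I-K_1)h$, and we may suppose $\Pi_1h=0$. The polynomial $I-\bar K_{1,N}$ is divisible by $I-K_1$, so in $L^1$
$$h=\lim_N(I-\bar K_{1,N})h=\lim_N\lim_k\prod_{q\ge2}(I-K_q)\,(I-\bar K_{1,N})G_k .$$
The induction hypothesis therefore applies to $h$.

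For general $p$ we now have $f=\mathcal LG$ with $G\in L^1$, and we may suppose $\Pi_qG=0$ for all $q$. As above, $G=\lim_N\lim_k\prod_q(I-\bar K_{q,N})G_k$ in $L^1$. Fatou's lemma gives $\|G\|_p\le4^d\sup_k\|G_k\|_p$. ∎

*Proof of Theorem 1.* In one direction, $R_nP_0=P_0$ and $\|R_n(I-U)\|\le6$. Hence (2) implies $\sup_{\underline n}\|R_{\underline n}f\|_p\le6^d\sum_S\|g_S\|_p$.

For the converse, put $V_{\underline n}=\prod_q\sum_{j=0}^{n_q-1}K_q^j$. In one direction,
$$Q_0R_n=Q_0V_n,\qquad (I-Q_0)R_n=U^{n-1}(I-Q_0)V_n.$$
Applying these identities in every direction shows that $\|R_{\underline n}f\|_p$ and $\|V_{\underline n}f\|_p$ are comparable, with constants depending only on $d$. Moreover,
$$\mathcal LV_{\underline n}f=\prod_q(I-K_q^{n_q})f. \tag{6}$$
For regular $f$ this tends to $f$ as $\min_qn_q\to\infty$, and Lemma 2 applies.

Now let $f$ be any function satisfying (3). The projections $Q^{(q)}_{-\infty}$, $Q^{(q)}_\infty-Q^{(q)}_{-\infty}$ and $I-Q_\infty^{(q)}$ commute with all the operators above and are bounded in $L^p$. After splitting $f$ into finitely many pieces, we may thus assume that it lies in a closed subspace $X\neq\{0\}$, invariant under the $K_q$, with the following property. For some $J\subset[d]$, we have on $X$
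$$K_q=U_q^{\pm1}\quad(q\in J),\qquad K_q^n\to0\ \text{strongly}\quad(q\notin J).$$

For $v\in\{-1,0,1\}^J$, the operator $K^v=\prod_{q\in J}K_q^{v_q}$ is a shift on $X$. Its ergodic projection is a conditional expectation, and commutes there with all $K_q$. After a further finite splitting, each of these projections is either $0$ or $I$ on $X$. The second case means that $K^v=I$.

Let $J_0=\{q\in J:K_q=I\text{ on }X\}$. Collecting equal operators, write on $X$
$$\prod_{q\in J\setminus J_0}(I-K_q^n)=\sum_jc_jK^{na_j},\qquad a_j\in\{0,1\}^{J\setminus J_0},$$
with the $K^{a_j}$ distinct. For $n=1$ the left side is injective, so some coefficient, say $c_0$, is nonzero. Put $G_n=n^{-|J_0|}K^{-na_0}V_{(n,\dots,n)}f$. This sequence is bounded in $L^p$, and
$$\prod_{q\notin J_0}(I-K_q)\,G_n=\sum_jc_jK^{n(a_j-a_0)}f+o(1)\quad\text{in }L^1 .$$
The Cesàro means of the right side tend to $c_0f$. If $J_0=\emptyset$, Lemma 2 applies. Otherwise $G_n\to0$, and so $f=0$. ∎

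We now drop commutation. Let
$$B_{q,n}=\sum_{j=0}^{n-1}Q_{-1}^{(q)}U_q^j-\sum_{j=1}^n(I-Q_{-1}^{(q)})U_q^{-j}.$$
These are the partial sums of the one-dimensional series of [V93]. Let $B_qf$ be the $L^1$ limit of $N^{-1}\sum_{n=1}^NB_{q,n}f$, whenever this limit exists.

**Theorem 3.** *Let the filtration be arbitrary, $1\le p\le\infty$ and $f\in L^p$. Then (2) holds in $L^p$ if and only if, for every $J\subset[d]$ and every ordering $q_1,\dots,q_k$ of $J$, the iterated limit*
$$B_Jf=B_{q_k}\cdots B_{q_1}f\qquad(B_\emptyset f=f)$$
*exists, belongs to $L^p$, and does not depend on the ordering. One can then take*
$$g_S=\sum_{J\subset S}(-1)^{|J|}D_JB_{J\cup S^c}f. \tag{7}$$

*Proof.* In one direction, telescoping gives
$$B_nP_0=0,\qquad B_n(I-U)=I-Q_{-1}U^n-(I-Q_{-1})U^{-n},$$
$$(I-P_0)\big(I-(I-U)B_n\big)=Q_{-1}U^n+(I-Q_0)U^{-n}.$$
The first two identities and the ergodic theorem yield
$$B_q(m+D_qg)=(I-\Pi_q)g\qquad(m\in M_q,\ g\in L^1). \tag{8}$$
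Next, $B_nu/n\to(2Q_{-1}-I)\Pi u$, and $2Q_{-1}-I$ is an involution. So the existence of $B_qu$ forces $\Pi_qu=0$. The third identity then gives
$$u-D_qB_qu\in M_q. \tag{9}$$

If (2) holds, repeated use of (8) shows that, for every ordering,
$$B_Jf=\prod_{q\in J}(I-\Pi_q)\sum_{S\cap J=\emptyset}D_{S^c\setminus J}\,g_S .$$

Conversely, define $g_S$ by (7). Given $q\in S$, pair the terms indexed by $J\not\ni q$ and $J\cup\{q\}$. By independence of the ordering, their sum is $\pm D_J(I-D_qB_q)B_{J\cup S^c}f$, which lies in $M_q$ by (9). Hence $g_S\in M_S$. Finally,
$$\sum_SD_{S^c}g_S=\sum_{A\subset[d]}D_AB_Af\sum_{J\subset A}(-1)^{|J|}=f.\qquad∎$$

*Remark 1.* Independence of the ordering is not automatic, and Theorem 1 is false without commutation.

Let $d=2$. Let $(X_{k,s-k})_{k\in\mathbb Z}$, $s\in\mathbb Z$, be independent stationary symmetric Markov chains on $\{\pm1\}$ with one-step correlation $a\in(0,1)$. Take the natural filtration and $f=X_{0,0}$. This function is adapted and regular, and $E(\Sigma_{\underline n}f|\mathcal F_0)=f$ for all $\underline n$. The $R_{\underline n}f$ are also uniformly bounded, since $Q^{(1)}_0Q^{(2)}_0X_{i,j}=a^{i+2j}X_{0,i+j}$ for $i,j\ge0$, and the other terms are sums of similar geometric series.

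Write $z=U_1$ and $w=U_2$. Then $\xi_1=(1-aw/z)f\in M_1$ and $\xi_2=(1-az/w)f\in M_2$. For smooth $\varphi$ on the torus, (8) gives
$$(I-D_1B_1)\,\varphi(z,w)\xi_1=\varphi(1,w)\xi_1,$$
and similarly in direction 2. Both iterated limits exist, and
$$(I-D_2B_2)(I-D_1B_1)f=\psi(z,w)f,\qquad \psi(z,w)=\frac{(1-a/z)(1-az/w)}{(1-a)(1-az)} .$$
The opposite order gives $\psi(w,z)f$. If (2) held in $L^1$, both would equal $h_{\{1,2\}}$. But $f$ has a positive spectral density and $\psi(\mathrm i,-\mathrm i)\ne\psi(-\mathrm i,\mathrm i)$.

For $p<1$ the transfer functions need not have conditional expectations. The next criterion does not use them.

**Theorem 4.** *Let the filtration be arbitrary, $f$ measurable, and $p_S\in[0,\infty]$ for $S\subset[d]$. Then (2) holds with $g_S\in L^{p_S}$ if and only if there are random variables $H_S^N(i)$, $N\ge1$, $i\in[0,N)^d\cap\mathbb Z^d$, such that:*

(a) *$\max_i\rho\big(U^if,\sum_SH_S^N(i)\big)\to0$ as $N\to\infty$;*

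(b) *for $S\ne\emptyset$, the functions $U^{-i}H_S^N(i)$ belong to $M_S$ and form a uniformly integrable family;*

(c) *for each $S$, the sums of $H_S^N$ over the cubes $i+\{0,\dots,n-1\}^{S^c}$ contained in $[0,N)^d$ are bounded in $L^{p_S}$, uniformly in $N,i,n$.*

*The components $h_S$ are uniquely determined by $f$.*

For $d=1$, it follows that (1) holds with a measurable $g$ exactly when $\Sigma_nf$ stays at a tight distance from some martingale, for the given filtration, with uniformly integrable increments. These increments need not be stationary.

The main step involves no filtration.

**Theorem 5.** *Let $f$ be measurable and $0\le p\le\infty$. Then $f=D_1\cdots D_d\,g$ for some $g\in L^p$ if and only if $(\Sigma_nf)_{n\geq1}$ is bounded in $L^p$.*

We first treat rectangles. Averaging is not available for $p<1$, so we begin by turning bounds in probability into pointwise bounds. A regularization with a similar purpose appears in measurable group cohomology [AM13].

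Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d$ be finite. An *$S$-face* of $\Gamma$ is obtained by fixing the coordinates outside $S$; in particular, points and $\Gamma$ itself are faces. For $x,y\in\Gamma$ and $A\subset[d]$, let $x^A$ be $x$ with its coordinates in $A$ replaced by those of $y$. For $F:\Gamma\to\mathbb R$ put
$$\Delta F(x,y)=\sum_{A\subset[d]}(-1)^{|A|}F(x^A).$$
The operator $\Delta$ annihilates every function that does not depend on one of the coordinates. Below, $\Pr$ refers to independent uniform choices.

**Lemma 6.** *There are $\varepsilon,C>0$, depending only on $d$, with the following property. Let $k\ge0$ be a function on faces such that $k(\Phi)\ge k(\Phi')$ whenever $\Phi\subset\Phi'$, and*
$$\Pr_{x\in\Phi,\,y\in\Gamma}\big(|\Delta F(x,y)|>k(\Phi)\big)\le\varepsilon\quad\text{for every face }\Phi .$$
*Then there is $G:\Gamma\to\mathbb R$ with $\Delta G=\Delta F$ and $|G(x)|\le Ck(\{x\})$ for all $x$.*

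*Proof.* We treat the sets $S\subset[d]$ one at a time, in order of non-increasing cardinality. We maintain a function $G$ with $\Delta G=\Delta F$, and constants $c,\delta$, such that
$$\Pr_{x\in\Phi}\big(|G(x)|>c\,k(\Phi)\big)\le\delta \tag{10}$$
for all faces of the types already treated. Initially $G=F$, $c=0$ and $\delta=\varepsilon$.

Let $S$ be the next type. Call an $S$-face *bad* if the left side of (10) exceeds $\sqrt\delta$. Every type $S'\supsetneq S$ has been treated. By the monotonicity of $k$ and Markov's inequality, the bad faces therefore make up at most a proportion $\sqrt\delta$ of any $S'$-face.

Let $\Phi$ be bad, and let $x\in\Phi$, $y\in\Gamma$ be uniform. If $A\not\subset S$, then $x^A$ is uniform on a face of type $S\cup A$ containing $\Phi$, and (10) applies to that face. Hence
$$\Big|\sum_{A\subset S}(-1)^{|A|}G(x^A)\Big|\le|\Delta F(x,y)|+\sum_{A\not\subset S}|G(x^A)|\le(1+2^dc)\,k(\Phi)$$
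outside an event of probability at most $\varepsilon+2^d\delta$. Fix $y$ for which the proportion of exceptional $x\in\Phi$ obeys the same bound. On $\Phi$, replace $G(x)$ by $\sum_{A\subset S}(-1)^{|A|}G(x^A)$. Each added term $\pm1_\Phi(x)G(x^A)$, $\emptyset\ne A\subset S$, is independent of the coordinates in $A$, so $\Delta G$ is unchanged. Do this simultaneously on all bad faces.

It remains to check a face $\Psi$ of a previously treated type $S'$. We have $S\cup S'\supsetneq S$. For uniform $x\in\Psi$, the $S$-face through $x$ is uniform among those contained in the $(S\cup S')$-face containing $\Psi$. So $G$ has changed on at most a proportion $\sqrt\delta$ of $\Psi$.

Thus (10) now holds for $S$ and all earlier types, with constants $1+2^dc$ and $\varepsilon+2^d\delta+\sqrt\delta$. If $\varepsilon$ is small enough, then $\delta<1$ after all $2^d$ steps. For one-point faces, (10) is then the assertion. ∎

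**Proposition 7.** *Let $0\le p\le\infty$, and let $\mathcal H\subset L^0$ be such that $\{\Sigma_{\underline n}f:f\in\mathcal H,\ \underline n\in\mathbb N^d\}$ is bounded in $L^p$. Then each $f\in\mathcal H$ equals $Dg_f$, where $g_f$ is $\sigma(U^if:i\in\mathbb Z^d)$-measurable and the family $\{g_f\}$ is bounded in $L^p$.*

*Proof.* Fix $f\in\mathcal H$. On functions on $\mathbb Z^d$, let $D$ act through the coordinate shifts, so that $DF(x)=\Delta F(x,x+(1,\dots,1))$.

*Step 1: a solution on an extension.* By successive summation, choose a random function $F$ on $\mathbb Z^d$ with $DF(x)=U^xf$. Up to a sign determined by $y-x$, the quantity $\Delta F(x,y)$ is the sum of $U^if$ over $\prod_q[x_q\wedge y_q,x_q\vee y_q)$.

Let $y$ be uniform on $\Gamma^N=\{-N,\dots,N\}^d$, independently of $\omega$, and put $G_N(x)=\Delta F(x,y)$. Then $DG_N(x)=U^xf$, and
$$G_N(x+j)(\omega,y)=G_N(x)(T^j\omega,y-j).$$
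The laws of the $G_N$ on $\mathbb R^{\mathbb Z^d}$ are tight. By the last identity, any subsequential limit $G$ is stationary. The field $DG$ has the law of $(U^xf)_x$, and $G(0)$ obeys the same $L^p$ bound as the rectangular sums.

We now work on the canonical space of $G$, with $f=DG(0)$ and $\mathcal B=\sigma(U^if:i\in\mathbb Z^d)$. It suffices to find a $\mathcal B$-measurable solution $g$ with
$$\mu(|g|>C't)\le C'\mu(|G(0)|>t)\qquad(t>0), \tag{11}$$
where $C'$ depends only on $d$. Such a $g$ is a Borel function of $(U^if)_i$, and hence can be transferred to the original space.

*Step 2: a $\mathcal B$-measurable envelope.* Let $\theta_S^N(t)$ be the proportion of pairs $(x,y)$ with $|\Delta G(x,y)|>t$, where $x$ ranges over the $S$-face of $\Gamma^N$ through $0$ and $y$ ranges over $\Gamma^N$. Put
$$\kappa=\inf\{t\in\mathbb Q_+:\limsup_N\theta_S^N(t)<\varepsilon\text{ for all }S\}.$$
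Since $\Delta G$ is $\mathcal B$-measurable, so is $\kappa$. The point $x^A$ is uniform on the $(S\cup A)$-face through $0$. By the pointwise ergodic theorem for cubes,
$$\limsup_N\theta_S^N(2^dt)\le\sum_{A\subset[d]}\mu\big(|G(0)|>t\,\big|\,\mathcal I_{S\cup A}\big),$$
where $\mathcal I_J$ consists of the sets invariant under all $T_q$, $q\in J$. Markov's inequality gives
$$\mu(\kappa>2^dt)\le4^d\varepsilon^{-1}\mu(|G(0)|>t). \tag{12}$$

A fixed translation changes a vanishing proportion of each side of $\Gamma^N$. So using faces through $x$ instead of $0$ in the definition of $\kappa$ produces $U^x\kappa$. For fixed $\omega$, apply Lemma 6 to $G$ on $\Gamma^N$ with the smallest admissible function $k_N$. Then $\limsup_Nk_N(\{x\})\le U^x\kappa(\omega)$. By a diagonal argument, for almost every $\omega$ there is $G':\mathbb Z^d\to\mathbb R$ with
$$DG'(x)=U^xf(\omega),\qquad|G'(x)|\le C\,U^x\kappa(\omega). \tag{13}$$
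We need neither measurability nor stationarity of $G'$.

*Step 3: duality.* Let $D^*=\prod_q(I-U_q^{-1})$. Consider bounded $\mathcal B$-measurable functions $\psi$ such that $\psi\,U^a\kappa$ is bounded for all $a\in\{0,1\}^d$. By (13), $\psi f$ is bounded, and summation by parts gives
$$\Big|\sum_{x\in\Gamma^N}U^x(\psi f)\Big|\le C\sum_{x\in\Gamma^N}U^x|\kappa D^*\psi|+O(N^{d-1})\quad\text{a.s.},$$
with a non-random constant in the error term. Taking expectations and letting $N\to\infty$, we get
$$|E\psi f|\le C\|\kappa D^*\psi\|_1 .$$
By the Hahn–Banach theorem there is a $\mathcal B$-measurable $b$, $|b|\le C$, such that
$$E\psi f=E(b\kappa D^*\psi)=E\big(\psi D(b\kappa)\big)$$
for all these $\psi$. Since $\kappa<\infty$ a.s., it follows that $f=D(b\kappa)$. By (12), $g=b\kappa$ satisfies (11). ∎

*Proof of Theorem 5.* Necessity follows from $\Sigma_nDg=\prod_q(I-U_q^n)g$. In the rest of the proof, "bounded" means bounded in $L^p$, uniformly in all parameters. By Proposition 7, it is enough to prove the following claim for $\Lambda=\{0\}$.

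*Claim. Let $\Lambda$ be a subgroup of $\mathbb Z^d$. If a family $\mathcal H$ of $\Lambda$-invariant functions has bounded sums over cubes, then it has bounded sums over rectangles.*

Increasing chains of subgroups of $\mathbb Z^d$ terminate, so we may assume the claim for all subgroups strictly containing $\Lambda$. Group the elements of $\{0,1\}^d$ modulo $\Lambda$. On $\Lambda$-invariant functions this gives
$$\prod_q(I-U_q^n)=\sum_{j=0}^rc_jU^{na_j}\qquad(n\geq 1),$$
with $a_0,\dots,a_r$ distinct modulo $\Lambda$. Let $\tau$ be the shift of sequences, $(\tau u)_n=u_{n+1}$.

*Case 1: all $c_j$ vanish.* Then $Df=0$ for $f\in\mathcal H$, and we show that $f=0$. Otherwise, take a minimal set $J$ with $D_Jf=0$, and $q\in J$. The function $h=D_{J\setminus\{q\}}f$ is nonzero and $U_q$-invariant. Hence
$$u_n:=\Sigma_n^{[d]\setminus\{q\}}h=\Sigma_nh/n\to0\quad\text{in probability}.$$
The sequence of polynomials $\prod_{l\ne q}(1-z_l^n)/(1-z_l)$ is a combination of the sequences $z^{na}$, $a\in\{0,1\}^d$, with rational functions as coefficients. Therefore
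$$\prod_{a\in\{0,1\}^d}(\tau-U^a)\,u=0 .$$
Each $\tau-U^a$ preserves the space of sequences tending to $0$ in probability. It is injective there, because a sequence in its kernel is identically distributed. Thus $h=u_1=0$, a contradiction.

*Case 2: some coefficient, say $c_0$, is nonzero.* Put $v_j=a_j-a_0\notin\Lambda$ for $1\le j\le r$. We show by downward induction on $s=r,\dots,0$ that
$$\Big\{\prod_{j=1}^s(I-U^{k_jv_j})\,\Sigma_{\underline n}f\ :\ k_j\ge1,\ \underline n\in\mathbb N^d,\ f\in\mathcal H\Big\}\ \text{ is bounded.} \tag{14}$$
For $h=\Sigma_{\underline n}f$, the sequence
$$y_l=c_0h+\sum_{j=1}^rc_jU^{lv_j}h=U^{-la_0}\prod_q(I-U_q^{n_q})\,\Sigma_lf$$
is bounded. Applying $\prod_{j=1}^r(\tau^{k_j}-U^{k_jv_j})$ leaves only $c_0\prod_j(I-U^{k_jv_j})h$. This proves (14) for $s=r$.

Assume (14) for some $s\ge1$. The functions in (14) are the rectangular sums of $\prod_{j\le s}(I-U^{v_j})f$ for the $\mathbb Z^{d+s}$ action generated by $T_1,\dots,T_d,T^{v_1},\dots,T^{v_s}$. Proposition 7, applied to this action, gives a bounded family of $\Lambda$-invariant functions $g_f$ such that
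$$\prod_{j\le s}(I-U^{v_j})(f-Dg_f)=0 .$$
The functions $\prod_{j<s}(I-U^{k_jv_j})(f-Dg_f)$ are then invariant under $\Lambda+\mathbb Zv_s$, and have bounded sums over cubes. By the claim for this larger subgroup, their rectangular sums are bounded. So are those of $Dg_f$, and (14) follows for $s-1$. The case $s=0$ is the claim. ∎

Theorem 4 needs one more fact.

**Lemma 8.** *A stationary sequence $(Y_k)$ of integrable martingale differences with tight partial sums $s_n=Y_0+\dots+Y_{n-1}$ is zero.*

*Proof.* Let $\phi(t)=\sqrt{1+t^2}$ and $\beta(s,y)=\phi(s+y)-\phi(s)-\phi'(s)y\ge0$. If $Y_0\ne0$, choose $\eta,t>0$ such that $\mu(|Y_k|\ge\eta,\ |s_k|\le t)\ge\eta$ for all $k$. By strict convexity, $\beta\ge c>0$ on $\{|s|\le t,\ |y|\ge\eta\}$. Hence
$$E|s_n|\ge E\phi(s_n)-1=\sum_{k<n}E\beta(s_k,Y_k)\ge c\eta n .$$
This is impossible, since $s_n/n$ is uniformly integrable and tends to $0$ in probability. ∎

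*Proof of Theorem 4.* For necessity, take $H_S^N(i)=U^ih_S$.

*Uniqueness.* Suppose that $\sum_Sh_S=0$ in (2). For $A\subset[k]$ put $h^{k,A}=\sum_{S\cap[k]=A}h_S$. We show by induction on $k$ that all $h^{k,A}$ vanish. This is given for $k=0$. If $h^{k,A}=0$ and $q=k+1$, then
$$h^{q,A\cup\{q\}}=-h^{q,A}.$$
In direction $q$, the left side generates martingale differences and the right side is a coboundary. Both vanish by Lemma 8. For $k=d$ we obtain $h_S=0$ for all $S$.

*Sufficiency.* Extend $H_S^N$ by zero to $\mathbb Z^d$. For $x\in\mathbb Z^d$ put
$$Z_S^{N,x}(i)=U^{-x}H_S^N(x+i)=U^iZ_S^{N,x+i}(0).$$
Let $\xi$ and $\xi'$ be uniform on the lattice points of $[0,N)^d$ and $[0,N')^d$, independent of each other and of $\omega$. Consider the fields
$$Y_S(i)=Z_S^{N,\xi}(i)-Z_S^{N',\xi'}(i).$$
Their joint laws are tight, by (c) with $n=1$. Any limit law as $N,N'\to\infty$ has the following properties.

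- It is stationary, because $Y_S(i+j)(\omega,\xi,\xi')=Y_S(i)(T^j\omega,\xi+j,\xi'+j)$.
- By (a), $\sum_SY_S=0$.
- By (c), the sums of $Y_S$ over $S^c$-cubes are tight. By Theorem 5, $Y_S(0)\in D_{S^c}L^0$ on the canonical space.
- For $q\in S$, the variable $Y_S(0)$ is integrable and has conditional mean zero given all $Y_{S'}(j)$ with $S'\ni q$ and $j_q<0$. By (b), this holds before the limit. It passes to the limit by uniform integrability, using bounded continuous test functions.

These properties are all that the uniqueness argument uses. Hence every limit law is concentrated at zero, that is,
$$E_{\xi,\xi'}\,\rho\big(Z_S^{N,\xi}(0),Z_S^{N',\xi'}(0)\big)\to0\qquad(N,N'\to\infty). \tag{15}$$

Taking $N'=N$, we find $u_N\in L^0(\Omega)$ with $E_\xi\,\rho(Z_S^{N,\xi}(0),u_N)\to0$. By (15), $(u_N)$ is a Cauchy sequence; let $h_S$ be its limit. Then $E_\xi\,\rho(Z_S^{N,\xi}(i),U^ih_S)\to0$ for every $i$. We can therefore choose points $x_N\in[0,N)^d$, whose distance from the boundary tends to infinity, such that
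$$Z_S^{N,x_N}(i)\to U^ih_S\quad\text{in probability, for all }S\text{ and }i.$$
Now (a) gives $f=\sum_Sh_S$, and (b) gives $h_S\in M_S$. By (c) and Fatou's lemma, $(\Sigma_n^{S^c}h_S)_n$ is bounded in $L^{p_S}$. Theorem 5 supplies $g_S\in L^{p_S}$. ∎

*Remark 2.* For $p<1$, condition (3) is not necessary. Let $(\zeta_k)$ be the stationary Markov chain on $\{1,2,\dots\}$ that moves from $j>1$ to $j-1$, and from $1$ to $j$ with probability $j^{-2}-(j+1)^{-2}$. Its stationary law is proportional to $j^{-2}$. Thus $f=\zeta_{-1}-\zeta_0$ is an integrable coboundary with transfer function in every $L^p$, $p<1$. For the natural filtration, Fatou's lemma gives $E(\Sigma_nf|\mathcal F_0)\to-\infty$ a.s.

Uniform integrability in (b) cannot be weakened to boundedness in $L^1$. Take $d=1$, $f=1$, and events $A_i\in\mathcal F_i$ of probability $2^{-i}$, independent of $\mathcal F_{i-1}$. Put $H_\emptyset(i)=2^i1_{A_i}$ and $H_{\{1\}}(i)=1-H_\emptyset(i)$. The latter are martingale differences bounded in $L^1$, and $\sum_iH_\emptyset(i)\in L^p$ for all $p<1$. Yet (1) is impossible, since it would give $\Sigma_nf/n\to0$ in probability.

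*Remark 3.* If the $h_S$, $S\ne\emptyset$, are required to be square integrable, they can be computed from $f$ even when the $g_S$ are only measurable. Let $[\,\cdot\,]_t$ denote truncation to $[-t,t]$. If $u=m+D_qg$ with $m\in M_q\cap L^2$ and $g\in L^0$, then
$$\lim_{c\to\infty}\limsup_{n\to\infty}\Big\|m-\frac1n\sum_{j=0}^{n-1}U_q^{-j}P_j^{(q)}\big[\Sigma_n^{\{q\}}u\big]_{c\sqrt n}\Big\|_2=0 .$$
Indeed, the operator $n^{-1}\sum_jU_q^{-j}P_j^{(q)}$ has norm at most $n^{-1/2}$ in $L^2$ and maps $\Sigma_n^{\{q\}}m$ to $m$. The sums of $u-m$ are tight, and $(\Sigma_n^{\{q\}}m)^2/n$ is uniformly integrable [Bi68, proof of Theorem 23.1].

Applying this formula for $q=1,\dots,d$ produces all the functions $h^{k,A}$, and finally the $h_S$. It then remains to check that $h_S\in M_S$ and to apply Theorem 5 to each $h_S$. We have no such formula when $p<1$ and the $h_S$ are merely integrable.

## 3. Applications

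**1. Central limit theorem.** Theorem 4 gives a projective condition in which the conditional means of the sums need only be tight.

**Theorem 9.** *Let the filtration be completely commuting, and let $f\in L^1$ be adapted and regular. Suppose that along one sequence $\underline n_N$, with all coordinates tending to infinity, the functions*
$$g_S^N=\prod_{q\in S}P_0^{(q)}\prod_{q\notin S}Q_{-1}^{(q)}\ \Sigma_{\underline n_N}f$$
*are bounded in $L^2$ for $S\ne\emptyset$ and tight for $S=\emptyset$. Then (2) holds with $g_S\in L^2$ for $S\neq\emptyset$ and $g_\emptyset$ measurable. If one of the $T_q$ is ergodic, then*
$$(n_1\cdots n_d)^{-1/2}\,\Sigma_{\underline n}f\Rightarrow\mathcal N(0,\|h_{[d]}\|_2^2)\qquad(\min_qn_q\to\infty).$$

*Proof.* By (4) and (6), $\sum_SD_{S^c}g_S^N=\mathcal LV_{\underline n_N}f\to f$ in $L^1$. Apply Theorem 4 with $H_S^N(i)=U^iD_{S^c}g_S^N$.

The sums of $h_\emptyset$ are tight. For $S\neq\emptyset$, orthogonality gives $\|\Sigma_{\underline n}h_S\|_2\le2^d\|g_S\|_2\prod_{q\in S}n_q^{1/2}$. So only $h_{[d]}$ contributes to the limit. By [V15], a square integrable field of martingale differences for a completely commuting filtration satisfies the central limit theorem when one generator is ergodic. ∎

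**2. Large deviations.** The moment estimates of [ElG16] and [V18] do not need commutation once (2) is known. We record the consequence of our criteria for $p=\infty$.

**Theorem 10.** *If the condition of Theorem 1 or of Theorem 3 holds with $p=\infty$, there is $c>0$ such that, for all $\underline n$ and $x>0$,*
$$\mu\big(|\Sigma_{\underline n}f|>x\sqrt{n_1\cdots n_d}\,\big)\le\exp\big(2-cx^{2/d}\big).$$

*Proof.* For martingale differences and $r\ge2$, we have $\|\sum Y_k\|_r^2\le(r-1)\sum\|Y_k\|_r^2$ by [R09]. Since $M_q$ is invariant under $U_l$ for $l\ne q$, this inequality can be applied to the sums of $g_S$ in each direction $q\in S$ in turn. We get
$$\|\Sigma_{\underline n}f\|_r\le b\,r^{d/2}\sqrt{n_1\cdots n_d},\qquad b=1+2^d\sum_S\|g_S\|_\infty .$$
Put $c=(eb)^{-2/d}$ and $r=cx^{2/d}$. If $r\ge2$, apply Markov's inequality. Otherwise the bound is trivial. ∎
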